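\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\proof{\noindent{\bf Proof.\ }}
\def\qed{~\hbox{$\Box$}\medskip}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\def\CC{{\bf C}}
\def\cT{{\mathcal T}}
\def\cJ{{\mathcal J}}
\def\cS{{\mathcal S}}
\def\cO{{\mathcal O}}
\def\fm{{\mathfrak m}}
\def\fb{{\mathfrak b}}
\def\fj{{\mathfrak j}}
\def\la{\lambda}

\begin{document}

\title{\bf Strict positivity in Schur function expansions\\
of Thom polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using the multiplication of jets in the normal space to a stable class
of singularities, we give a necessary and sufficient system of
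inequalities for a Schur function to appear in its Thom polynomial.
For partitions with distinct parts, inequalities linear in the parts
suffice; for arbitrary partitions, no linear system does. We list all
Schur functions which appear for the series $A_d$, $D_d$, $I_{p,q}$ and
$III_{p,q}$.
\end{abstract}

\section{Introduction}

The {\it Thom polynomial} of a class of singularities\footnote{We work
over the complex numbers.} computes the cohomology class of the locus
where a general map has such a singularity. For a class stable under
suspension, it is a combination $\sum\alpha_\la S_\la$ of Schur
functions. Pragacz and Weber \cite{PW} proved that all the $\alpha_\la$
are nonnegative and that at least one is positive. Their theorem, like
its analogues for unstable classes \cite{PW2} and for Legendre
singularities \cite{MPW}, does not say {\it which} coefficients are
positive.

We answer this question for every stable class and every partition, in
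every relative dimension (Theorem \ref{main}). The normal space to the
class at a general jet is spanned by products of a function with a
vector of functions. Each pair of submodules of the two factors bounds
the number of boxes which $\la$ may have in certain rows and columns.
We prove that $\alpha_\la>0$ exactly when all these bounds hold.

If the parts of $\la$ are distinct, only the rows matter. The condition
is then a system of linear inequalities of Horn type, indexed by the
ideals of the local algebra. One would like to have a linear description
for all partitions, but none exists: for the Thom--Boardman class
$\Sigma^{3,3}$, the partitions which appear do not form a convex set
(Proposition \ref{hole}). They do always satisfy an exchange property if
the class is irreducible, and we find the largest and the smallest of
them.

Two general necessary conditions were known. A partition which appears
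contains the rectangle given by the corank (Pragacz, cf. \cite{OP}), and
its length is at most the dimension of the maximal ideal of the local
algebra (Feh\'er and Rim\'anyi \cite{FR}). Complete expansions were
computed for particular singularities, among them some second order
Thom--Boardman classes \cite{FK}, $I_{2,2}$ \cite{P1}, $A_3$ \cite{LP},
$III_{2,3}$ and cases of $A_4$, $I_{2,3}$, $III_{3,3}$ (cf. \cite{OP}),
and the function singularities of Tjurina number at most six \cite{FM}.
For general $A_d$ there are a formula for a part of the expansion
\cite{P2} and a residue formula \cite{BS}. In the last section we solve
our inequalities for the whole series $A_d$, $D_d$, $I_{p,q}$ and
$III_{p,q}$, and bound the coefficients for $A_d$ from below by Kostka
numbers.

We start from the interpretation of $\alpha_\la$ as an intersection
number on a Grassmannian, due to Klyachko and Kazarian (cf. \cite{OP}).
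Testing such a number on tangent spaces is the method of Belkale
\cite{B}. The proof of Proposition \ref{two} adapts an argument which
Purbhoo and Sottile \cite{PS} used for intersections of Schubert
varieties.

\section{Thom polynomials}\label{Thom}

Fix $m,n,k\ge1$ and put $\ell=n-m$. Let
$\cO=\CC[x_1,\ldots,x_m]/(x_1,\ldots,x_m)^{k+1}$, with maximal ideal
$\fm$. The space of $k$-jets of maps $(\CC^m,0)\to(\CC^n,0)$ is
$\cJ(m,n)=\fm^{\oplus n}$. A {\it class of singularities} is a closed
algebraic subset $\Sigma\subset\cJ(m,n)$ invariant under the group
$\Aut_m\times\Aut_n$ of jets of coordinate changes. We assume that it is
nonempty, of codimension $c>0$. Its Thom polynomial $\cT^\Sigma$ is the
sum of the $GL_m\times GL_n$-equivariant classes of its components of
codimension $c$. Each component is a cone, and restricting its class to
the scalars in $GL_n$ gives its degree. So no nonempty sum of these
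classes is zero.

Let $\cS f=(f(x),u)$ denote the suspension of $f$. As in \cite{PW}, the
class $\Sigma=\Sigma_0$ is {\it stable} if it comes with classes
$\Sigma_r\subset\cJ(m+r,n+r)$ such that
$\cS^{-1}(\Sigma_{r+1})=\Sigma_r$ and $\cT^{\Sigma_{r+1}}$ restricts to
$\cT^{\Sigma_r}$. All the $\Sigma_r$ then have codimension $c$. The
standard example is the family of closures of the contact orbits of the
jets $\cS^rf$.

Write a jet in $\cJ(m+r,n+r)$ as $F=(F'(x,u),F''(x,u))$, where $u$ and
$F''$ have $r$ components. Let $U_r$ be the open set where
$\partial_uF''(0)$ is invertible. We assume that each component of
codimension $c$ of each $\Sigma_r$ meets $U_r$. This holds in the
standard example. In general it holds once we replace $\Sigma$ by a
later member of its family, so that $(m+1)(n+1)>c$. Indeed, the
components are invariant, and the jets of rank less than $r$ have
codimension $(m+1)(n+1)$.

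For $F\in U_r$, let $u(x)$ solve $F''(x,u)=0$, and put
$$
\rho(F)=F'(x,u(x))\in\cJ(m,n)\,.
$$
Taking $(x,F'')$ as source coordinates brings $F$ to the form
$(g(x,u),u)$, and $\rho(F)=g(x,0)$. In the coordinates $(g,F'')$ on
$U_r$ the map $\rho$ is a projection, so it is smooth with irreducible
fibers. It is $GL_m\times GL_n$-equivariant, and $\rho\circ\cS^r$ is the
identity.

\begin{lemma}\label{unf}
Let $X_r$ be the union of the components of $\Sigma_r$ of codimension
$c$. Then $X_r\cap U_r=\rho^{-1}(X_0)$.
\end{lemma}
\proof
If $F\in\Sigma_r\cap U_r$, then $(g(x,tu),u)\in\Sigma_r$ for $t\neq0$,
hence also for $t=0$. Thus $\rho(F)\in\Sigma$. Comparing dimensions, we
get $X_r\cap U_r=\rho^{-1}(X')$, where $X'$ is a union of components of
$X_0$. Pulling back classes by $\cS^r$ gives $[X']=\cT^\Sigma=[X_0]$,
so $X'=X_0$.
\qed

From now on we discard the components of larger codimension, and write
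$\Sigma_r$ for $X_r$. At a smooth point $f\in\Sigma$, with normal space
$N=\cJ(m,n)/T_f\Sigma$, multiplication gives the {\it normal pairing}
\begin{equation}\label{pair}
\fm\times\cO^n\to N\,,\qquad (a,b)\mapsto ab\,.
\end{equation}
If $\rho(F)=f$, then $d\rho_F$ identifies the normal space of $\Sigma_r$
at $F$ with $N$. Let $e_1,\ldots,e_r$ be the last $r$ coordinate vectors
of the target. For a function $a$ vanishing at $0$, implicit
differentiation gives
\begin{equation}\label{drho}
d\rho_F(ae_j)=a(x,u(x))\,b_j\,,\qquad
b_j=-\bigl(\partial_uF'\,(\partial_uF'')^{-1}e_j\bigr)\big|_{u=u(x)}\,.
\end{equation}
Any prescribed $b_1,\ldots,b_r\in\cO^n$ are obtained in this
way\footnote{Up to terms of degree $k$, which are killed by $\fm$.} from
$F=(f-\sum u_jb_j,u)$.

The vectors $F'_ie_j$ are tangent to the $GL_{n+r}$-orbit of $F$, so
(\ref{drho}) shows that $f_i\cO^n\subset T_f\Sigma$. Hence (\ref{pair})
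factors through $\fm_Q\times Q^n$, where $Q=\cO/(f_1,\ldots,f_n)$ is the
local algebra and $\fm_Q$ is its maximal ideal.

\section{Schur function expansions}

We write partitions as $\la=(\la_1\ge\la_2\ge\ldots)$ and identify $\la$
with its diagram $\{(i,j):1\le j\le\la_i\}$. The conjugate partition is
$\la^\sim$. For a virtual bundle $E$, put
$S_\la[E]=\det\bigl(c_{\la_i+j-i}(E)\bigr)$. Let $R_n$ be the universal
bundle on $BGL_n$. By the Thom--Damon theorem (cf. \cite{PW}), a stable
class determines unique integers $\alpha_\la$ such that, for all $r$,
$$
\cT^{\Sigma_r}=\sum_{|\la|=c}\alpha_\la S_\la\,,\qquad
S_\la=S_\la[R_{n+r}-R_{m+r}]\,.
$$
These are the coefficients studied in \cite{PW}, where the parts are
listed in increasing order.

We shall use Kleiman's theorem \cite{K}: in a homogeneous space of a
connected complex algebraic group, a smooth locally closed subvariety is
transversal to a general translate of any other.

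\begin{lemma}\label{count}
Let $H$ be a vector space, let $\nu\ge c$, and let $e_1,\ldots,e_\nu$ be
a basis of $\CC^\nu$. Let $X\subset H\otimes\CC^\nu$ be a closed
$GL_\nu$-invariant subset of pure codimension $c$, with equivariant
class $\sum\beta_\la S_\la[R_\nu]$. For $|\la|=c$,
$w\in H\otimes\CC^\nu$ and $a\in H^c$, define
$$
L_{w,a}:\CC^c\to H\otimes\CC^\nu\,,\qquad
(t_{ij})\mapsto w+\sum_{(i,j)\in\la}t_{ij}\,a_i\otimes e_j\,.
$$
For general $(w,a)$, the set $L_{w,a}^{-1}(X)$ has $\beta_\la$ points.
They are mapped to any prescribed dense open subset of the smooth locus
of $X$, and $L_{w,a}$ is transversal to $X$ there. For arbitrary
$(w,a)$, there are at most $\beta_\la$ points of transversal
intersection.
\end{lemma}
\proof
Replacing $X$ by its preimage in $(H\oplus H_0)\otimes\CC^\nu$, we may
assume that $\dim H\ge\nu+c$. The linearly independent $\nu$-tuples in
$X$ span the points of a subvariety $Y$ of the Grassmannian of
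$\nu$-planes in $H$. Its class is $\sum\beta_\la S_\la[E^*]$, where $E$
is the tautological subbundle.

Write $w=\sum w_j\otimes e_j$. If the $w_j$ and $a_i$ are linearly
independent, the planes spanned by the vectors
$w_j+\sum_{i\le\la^\sim_j}t_{ij}a_i$ form a Schubert cell. By the
Giambelli formula and duality \cite[\S14.7]{F}, the integral of
$S_\kappa[E^*]$ over its closure is $1$ for $\kappa=\la$ and $0$ for the
other partitions of $c$. Kleiman's theorem now gives the number of
points and the transversality. For general $w$, the image of $L_{w,a}$
misses any given subvariety of codimension greater than $c$. Finally,
points of transversal intersection persist under a small change of
$(w,a)$, which gives the last assertion.
\qed

\begin{proposition}\label{basis}
We have $\alpha_\la>0$ if and only if, for some smooth point
$f\in\Sigma$, there are $a_i\in\fm$ and $b_j\in\cO^n$ such that the
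products $a_ib_j$, $(i,j)\in\la$, form a basis of $N$.
\end{proposition}
\proof
Take $r\ge c$ and apply Lemma \ref{count} to $X=\Sigma_r$, completing
the vectors $e_1,\ldots,e_r$ of (\ref{drho}) to a basis. Here
$\beta_\la=\alpha_\la$. So $\alpha_\la>0$ exactly when, at some smooth
point $F$ and for some functions $a_i$, the vectors $a_ie_j$,
$(i,j)\in\la$, form a basis of the normal space. This is an open
condition on $F$, so we may require $F\in U_r$. The assertion follows
from Lemma \ref{unf} and (\ref{drho}).
\qed

The condition in Proposition \ref{basis} is open in $f$. It can
therefore be tested at one general point of each component of $\Sigma$.

\section{Young diagrams and bilinear pairings}

In this section $\cO$ may be any commutative $\CC$-algebra. Let $V$ and
$W$ be $\cO$-modules of finite dimension, $N$ a vector space, and
$V\times W\to N$ a bilinear map such that $(ga)b=a(gb)$ for $g\in\cO$.
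For subspaces $V'$ and $W'$, we write $V'W'$ for the span of their
products. The spaces $V'W$ and $VW'$ do not change if $V'$ and $W'$ are
replaced by the submodules which they generate.

Call a partition $\la$ {\it free} if the products $a_ib_j$,
$(i,j)\in\la$, are linearly independent for some, and hence for general,
$a_i\in V$ and $b_j\in W$. Say that $\la$ {\it fits} if it has at most
$\dim V$ rows and $\dim W$ columns. A free partition fits.

Let $V_\bullet$ and $W_\bullet$ be complete flags of vector subspaces.
The {\it position} of a subspace $V'\subset V$ is
$$
I(V')=\{i:V'\cap V_i\neq V'\cap V_{i-1}\}\,,
$$
and the position $J(W')$ of $W'\subset W$ is defined in the same way.
The position grows with the subspace. Put
$$
\la(I,J)=\#\{(i,j)\in\la:i\in I\hbox{ or }j\in J\}\,,\qquad
\la(I)=\sum_{i\in I}\la_i\,.
$$

\begin{proposition}\label{two}
Let the flags be general. A partition $\la$ which fits is free if and
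only if, for all submodules $V'\subset V$ and $W'\subset W$,
\begin{equation}\label{RC}
\la\bigl(I(V'),J(W')\bigr)\le\dim(V'W+VW')\,.
\end{equation}
\end{proposition}
\proof
Let $K$ be the kernel of $V\otimes W\to N$, and let
$T=\sum_{(i,j)\in\la}V_i\otimes W_j$. Then $\la$ is free exactly when
$K\cap T=0$. For subspaces $V'$ and $W'$, put
$\Theta=V'\otimes W+V\otimes W'$. Choose bases adapted to the flags
which contain bases of $V'$ and $W'$. They show that
$$
\dim(T\cap\Theta)=\la\bigl(I(V'),J(W')\bigr)\,.
$$
If $\la$ is free, then $T\cap\Theta$ injects into $V'W+VW'$, and
(\ref{RC}) follows.

For the converse, let $O_s$ be the set of tensors of rank $s$, an orbit
of $GL(V)\times GL(W)$. Decompose $K\cap O_s$ and $T\cap O_s$ into
finitely many smooth locally closed pieces. The space $T$ is a general
translate of a fixed space. So, by Kleiman's theorem, we may assume that
the pieces of $K\cap O_s$ are transversal in $O_s$ to those of
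$T\cap O_s$, for all $s$.

Suppose that $K\cap T$ contains a tensor $v$ of rank $s>0$. Let $V'$ and
$W'$ be the $s$-dimensional subspaces with $v\in V'\otimes W'$. The
tangent space to $O_s$ at $v$ is $\Theta$. The two pieces through $v$
have their tangent spaces in $K$ and in $T$, respectively. Hence
$$
\Theta=(K\cap\Theta)+(T\cap\Theta)\,.
$$
Thus $T\cap\Theta$ maps onto $V'W+VW'$, with $v$ in the kernel. So
(\ref{RC}) fails for $V'$ and $W'$, and then also for the submodules
which they generate.
\qed

For $W'=0$, the inequality (\ref{RC}) is linear in the parts of $\la$:
\begin{equation}\label{R}
\sum_{i\in I(V')}\la_i\le\dim V'W\,.
\end{equation}
We now ask when these inequalities suffice, in the spirit of Rado's
theorem on independent transversals \cite{Rado}. Fix any flag
$V_\bullet$, and a partition $\la$ with at most $\dim V$ parts. For
$q\ge\la_1$ and $b\in W^{\oplus q}$, consider
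$$
\phi_b:\ \bigoplus_{j=1}^qV_{\la^\sim_j}\to N\,,\qquad
(v_j)\mapsto\sum v_jb_j\,.
$$
If some $\phi_b$ is injective, then $\la$ is free. The next lemma is a
count of parameters of the kind used for quivers in \cite{S}.

\begin{lemma}\label{family}
Suppose that no $\phi_b$ is injective. Then there is an irreducible
locally closed set $Z$ of nonzero submodules in a Grassmannian of $V$,
all of the same position $I$, such that
$$
\dim V'W<\la(I)+\dim Z\qquad\hbox{for all }V'\in Z\,.
$$
\end{lemma}
\proof
Divide the nonzero submodules into finitely many irreducible locally
closed sets $Z$ on which $I=I(V')$ and $h=\dim V'W$ are constant.
Suppose that the components of $v=(v_j)$ generate $V'\in Z$. Then $v$
lies in $\bigoplus(V'\cap V_{\la^\sim_j})$, a space of dimension
$\la(I)$. The linear map $b\mapsto\phi_b(v)$ has image $V'W$, so its
kernel has codimension $h$. Consequently, the triples $(V',\CC v,b)$
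with $\phi_b(v)=0$ form a set of dimension at most
$$
\dim Z+(\la(I)-1)+(q\dim W-h)\,.
$$
Every $b$ occurs in such a triple for some $Z$. So for one $Z$ this
number is at least $q\dim W$.
\qed

Call $V$ {\it narrow} if, in each Grassmannian of $V$, the submodules
form a set of dimension at most one. Submodules and quotients of a
narrow module are narrow.

\begin{proposition}\label{one}
Suppose that {\rm(\ref{R})} holds for all submodules $V'\subset V$. If
the nonzero parts of $\la$ are distinct, or if $V$ is narrow, then
$\phi_b$ is injective for general $b$.
\end{proposition}
\proof
Injectivity is an open condition on $b$, so we assume that no $\phi_b$
is injective and look for a contradiction.

Let first $\la_1>\ldots>\la_l>0$. Apply Lemma \ref{family} to the
pairing $V_l\times W\to N$, with $\cO=\CC$. We obtain a family $Z$ of
subspaces of $V_l$, contained in the Schubert cell of some position $I$.
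The intersection of $\overline Z$ with this cell is a dense affine open
subset of the projective variety $\overline Z$. If $\dim Z>0$, its
complement is therefore nonempty and of pure codimension one. Take a
component of the complement, and let $I_1$ be the position of its
general point. The set $I_1$ arises from $I$ by decreasing some of its
elements. Since the parts are distinct, $\la(I_1)\ge\la(I)+1$.

After $\dim Z$ such steps, we reach a point $V''\in\overline Z$ with
$$
\la(I(V''))\ge\la(I)+\dim Z>\dim V''W\,.
$$
The last inequality holds because $\dim V'W$ cannot increase under
specialization. The submodule generated by $V''$ violates (\ref{R}).

Let now $V$ be narrow. We use induction on $\dim V$. By (\ref{R}), the
family $Z$ given by Lemma \ref{family} has dimension exactly one, and
its members give equality in (\ref{R}). Let $V'$ be one of them. It is a
nonzero proper submodule. Consider the pairings
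$$
V'\times W\to V'W\,,\qquad V/V'\times W\to N/V'W\,,
$$
with the induced flags and the partitions $(\la_i)_{i\in I}$ and
$(\la_i)_{i\notin I}$. The first satisfies (\ref{R}). For
$V''\supset V'$, the position of $V''/V'$ corresponds to
$I(V'')\setminus I$. Subtracting the equality for $V'$ from the
inequality for $V''$, we see that the second pairing also satisfies
(\ref{R}). The map $\phi_b$ is block triangular, and its diagonal blocks
are the corresponding maps for these two pairings. By induction, both
are injective for general $b$. Then so is $\phi_b$, a contradiction.
\qed

\begin{lemma}\label{exch}
Let $\nu\subset\theta$ be partitions. Suppose that $\nu$ is free, and
that no partition obtained by adding to $\nu$ one box of $\theta$ is
free. Then, for general $a_i$ and $b_j$, the products indexed by $\nu$
and by $\theta$ have the same span.
\end{lemma}
\proof
Let $L$ be the span for $\nu$. We show by induction on $p$ that
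$a_pb_q\in L$ for $(p,q)\in\theta$. We may assume that $q\ge j$, where
$j=\nu_p+1$. Let $i$ be the first index with $\nu_i=\nu_p$. The box
$(i,j)$ lies in $\theta$ and can be added to $\nu$, so $a_ib_j\in L$.
Interchanging $a_i$ and $a_p$ does not change $L$. Therefore
$$
a_pb_j=\sum_{(g,h)\in\nu}t_{gh}\,a_gb_h\,,
$$
where the $t_{gh}$ are rational functions of all the $a$'s and $b$'s.
Differentiate this identity with respect to $b_j$, in the direction
$b_q$. Column $j$ of $\nu$ occupies the rows $g<i$, so we get
$a_pb_q\in L+\sum_{g<i}\CC\,a_gb_q$. This space is $L$ by induction.
\qed

\section{Main result}

We return to the notation of Section \ref{Thom}. Let $f$ be a general
point of a component of $\Sigma$. Let $V$ and $W$ be any quotient
modules of $\fm$ and $\cO^n$ through which the normal pairing factors.
For instance, we may take $V=\fm_Q$ and $W=Q^n$; the submodules of $V$
are then the proper ideals of the local algebra. Fix general flags
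$V_\bullet$ and $W_\bullet$. There are only finitely many positions, so
(\ref{RC}) and (\ref{R}) are finite systems of inequalities.

\begin{theorem}\label{main}
Let $\Sigma$ be an irreducible stable class of singularities of
codimension $c>0$, and let $|\la|=c$.
\begin{enumerate}
\item[\rm(i)] We have $\alpha_\la>0$ if and only if $\la$ fits and
$$
\#\{(i,j)\in\la:i\in I(V')\hbox{ or }j\in J(W')\}\le\dim(V'W+VW')
$$
for all submodules $V'\subset V$ and $W'\subset W$. Otherwise
$\alpha_\la=0$.

\item[\rm(ii)] Suppose that the nonzero parts of $\la$ are distinct, or
that $V$ is narrow. Then $\alpha_\la>0$ if and only if $\la$ has at most
$\dim V$ parts and
$$
\sum_{i\in I(V')}\la_i\le\dim V'W
$$
for all submodules $V'\subset V$. The same holds with $V$ and $W$
interchanged and $\la$ replaced by $\la^\sim$.

\item[\rm(iii)] Suppose that $\alpha_\la>0$ and $\alpha_\kappa>0$. After
deleting any corner box of $\la$, one can add a box of $\kappa$ so as to
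obtain again a partition with positive coefficient.

\item[\rm(iv)] Among the partitions with positive coefficient there are
a largest one $\la^+$ and a smallest one $\la^-$ in the dominance order.
The first $s$ rows of $\la^+$ contain $\dim V_sW$ boxes, and the first
$s$ columns of $\la^-$ contain $\dim VW_s$ boxes. The number of parts of
$\la^+$ is $\dim\ker df_0$.
\end{enumerate}
For reducible $\Sigma$, we have $\alpha_\la>0$ if and only if the
condition in {\rm(i)} holds for at least one component.
\end{theorem}
\proof
By Lemma \ref{count}, $\alpha_\la\ge0$. By Proposition \ref{basis}, it
is positive exactly when $\la$ is free for the normal pairing at a
general point of some component. Hence (i) and the last assertion follow
from Proposition \ref{two}. In (ii), necessity follows from (i) and
sufficiency from Proposition \ref{one}.

For (iii), apply Lemma \ref{exch} to the partition $\nu$ left after the
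deletion and to $\theta=\nu\cup\kappa$. The products indexed by $\theta$
span $N$ and those indexed by $\nu$ do not, so a box can be added.

For (iv), let $\theta_s$ be the rectangle with $s$ rows and $\dim W$
columns. By Lemma \ref{exch}, we can add boxes one at a time to obtain
free partitions $\nu^1\subset\nu^2\subset\ldots$ with
$\nu^s\subset\theta_s$ and $|\nu^s|=\dim V_sW$. No free partition has
more than $\dim V_sW$ boxes in its first $s$ rows. So the last $\nu^s$
is the required $\la^+$. The same argument for columns gives $\la^-$.

Let $i=\dim\ker df_0$. The ideal $\fm_Q$ is generated by $i$ general
elements, so $\la^+$ has at most $i$ parts. The rank is constant on
$\Sigma$ near $f$, and it is not maximal because $c>0$. Hence $N$ maps
onto the nonzero space $\Hom(\ker df_0,\coker df_0)$, the product $ab$
going to the class of $da_0\otimes b(0)$. Fewer than $i$ rows of
products cannot span this space.
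\qed

The hypothesis in (ii) cannot be omitted, even if other linear
inequalities are allowed. The obstruction is a Koszul relation. Such
relations also give the standard examples in which the rank of a space
of matrices is smaller than its noncommutative rank (cf. \cite{DM}).

\begin{proposition}\label{hole}
Consider the closure of the Thom--Boardman class $\Sigma^{3,3}$ in
relative dimension $n-3$, and the partitions
$$
\la^{(t)}=\bigl((n+2t)^3,(n-t)^6\bigr)\,,\qquad 0\le t\le\min(n,2)\,,
$$
where exponents denote repeated parts. The coefficient of $\la^{(t)}$ is
positive for $t=0,2$ and zero for $t=1$. Thus, for $n\ge2$, the midpoint
of two partitions which appear does not appear. For $n=1$, the partition
$(3,3,3)$ satisfies all inequalities {\rm(\ref{R})} and does not appear.
\end{proposition}
\proof
Here $m=3$, $k=2$, $\Sigma=\{0\}$, $V=\fm$ and $N=\fm^{\oplus n}$, with
$\dim\fm=9$. Let $a_1,a_2,a_3$ be the coordinates $x,y,z$, let
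$a_4,\ldots,a_9$ be the quadratic monomials, and let $b_1,\ldots,b_n$ be
the standard basis of $\cO^n$. This choice shows that $\la^{(0)}$ is
free.

For $\la^{(2)}$, add the four vectors $(x,0)$, $(y,x)$, $(z,y)$,
$(0,z)$, placed in the last two coordinates. We must show that linear
forms with
$$
l_1x+l_2y+l_3z=0\,,\qquad l_2x+l_3y+l_4z=0
$$
are zero. The first equation says that
$(l_1,l_2,l_3)=(\gamma y+\beta z,\,\delta z-\gamma x,\,-\beta x-\delta y)$
for some scalars $\beta,\gamma,\delta$. Setting $z=0$ in the second
gives $\beta=\gamma=\delta=0$. Then $l_4=0$ too.

For $\la^{(1)}$, take general $a_i$ and $b_j$. We may use $a_1,a_2,a_3$
as coordinates and $b_1,\ldots,b_n$ as a basis of $\cO^n$. The quotient
of $N$ by the span of the first $n-1$ columns is $\fm$. There the last
three columns are the products of the coordinates with $1$ and with two
elements $g,h\in\cO$. Subtracting constants, we may assume that
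$g,h\in\fm$. Their linear parts $g_1,h_1$ are nonzero, and
$h_1g-g_1h=0$ because $\fm^3=0$. So $\la^{(1)}$ is not free.

Finally, the inequalities (\ref{R}) for $n=1$ and $(3,3,3)$ are obtained
by halving those for $n=2$ and the free partition $(6,6,6)$.
\qed

\begin{remark}\rm
Lemma \ref{count} applies to any irreducible subvariety of a
Grassmannian. The tangent space of the Grassmannian is a tensor product,
so the normal space of the subvariety at a general point carries a
pairing. With $\cO=\CC$, the proof of Theorem \ref{main} then determines
which Schubert classes occur in the class of the subvariety. For
products of projective spaces, the corresponding question was answered
in \cite{C}.
\end{remark}

\section{Examples}

We consider closures of contact orbits, with $k$ sufficiently large.
Every point $f$ of the orbit is general, and
$$
T_f\Sigma=(f_1,\ldots,f_n)\cO^n+\sum_i\fm\,\partial f/\partial x_i\,.
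$$
For $\ell\ge0$, $d\ge1$ and $2\le p\le q$, the singularities $A_d$,
$I_{p,q}$ and $III_{p,q}$ (the last for $\ell\ge1$) are given by
$$
(x^{d+1},0,\ldots,0)\,,\qquad(xy,x^p+y^q,0,\ldots,0)\,,\qquad
(xy,x^p,y^q,0,\ldots,0)\,.
$$
For $\ell=1-m<0$, the singularities $A_d$ and $D_d$ (the latter for
$d\ge4$) are given by the functions $x^{d+1}$ and $x^2y+y^{d-1}$, plus
the sum of the squares of the remaining variables.

\begin{theorem}\label{lists}
Put $e=\ell+1$ and $h=p+q-3$. The partitions $\la$ with $\alpha_\la>0$
are exactly the following.
\begin{enumerate}
\item[\rm(a)] For $A_d$ with $\ell\ge0$: the partitions of $de$ with at
most $d$ parts.
\item[\rm(b)] For $I_{p,q}$: the partitions of $(h+2)e+1$ with at most
$h+2$ parts such that
\begin{equation}\label{pq}
\la_2\ge e+1\,,\qquad
\la_1+\cdots+\la_{h-1}+\la_{h+1}\ge he+\min(p-1,2)\,.
\end{equation}
\item[\rm(c)] For $III_{p,q}$: the partitions of $(h+1)e+2$ with at most
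$h+1$ parts which satisfy {\rm(\ref{pq})}.
\item[\rm(d)] For $A_d$ with $\ell=1-m<0$: the partitions of $d+m-1$
with at least $m$ parts.
\item[\rm(e)] For $D_d$: the partitions in {\rm(d)}, except
$(d,1^{m-1})$ and, when $m\ge d-1$, also $(2^{d-1},1^{m-d+1})$.
\end{enumerate}
\end{theorem}
\proof
The proper ideals of finite colength in $\CC[[x,y]]/(xy)$ are
$(x^i,y^j)$ and $(x^i+ty^j)$, where $i,j\ge1$ and $t\neq0$
(cf. \cite{Ran}). The ideal $(x^i+ty^j)$ has colength $i+j$. So the
finite dimensional quotients of this ring are narrow, and Theorem
\ref{main}(ii) will apply to all partitions.

We use (\ref{R}) in the form $\sum_{i\notin I}\la_i\ge\dim(N/V'W)$. For
a general flag, a given subspace of codimension $s$ has a position with
complement $\{1,\ldots,s\}$. A complete irreducible curve of such
subspaces meets the Schubert divisor, which is ample. By Kleiman's
theorem it does so at general points of the curve, and it misses the
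smaller Schubert varieties. So each curve gives one more inequality, for
the complement $\{1,\ldots,s-1,s+1\}$.

\smallskip

(a) Take $V=\fm_Q$, of dimension $d$. Then $N=V^{\oplus e}$, and there
is one submodule of each codimension $s$. The inequalities
$\la_1+\cdots+\la_s\ge se$ hold for all partitions of $de$ with at most
$d$ parts.

\smallskip

(b), (c) Take $V=\fm_Q$. For $III_{p,q}$, we have $\dim V=h+1$, and the
formula for $T_f\Sigma$ gives $N=V/V^2\oplus V^{\oplus e}$. For
$I_{p,q}$, we have $\dim V=h+2$, and one of the $e$ copies of $V$ is
divided by the one-dimensional socle, which lies in every nonzero ideal.
In both cases, a nonzero ideal $V'$ of codimension $s$ in $V$ satisfies
$$
\dim(N/V'W)=se+\epsilon\,,\qquad
\epsilon=\dim V/(V^2+V')\le\min(s,2)\,.
$$
The curves of ideals are $(x^i+ty^j)$ with $i<p$ and $j<q$. For them
$s=i+j-1$ and $\epsilon=\min(i,j,2)$. The curves with $s=1$ and $s=h$
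give (\ref{pq}).

It remains to show that (\ref{pq}) implies the other inequalities. Put
$\delta_i=\la_i-e$ and $P_s=\delta_1+\cdots+\delta_s$. Then
$\delta_1\ge\delta_2\ge1$. We also have $P_{h+1}\ge2$: in (c) this is an
equality, while in (b) the equality $P_{h+2}=1$ forces $\delta_{h+2}<0$.
The sequence $P_s$ is concave, so $P_s\ge\min(s,2)$ for $s\le h+1$. This
settles the ideals in general position. For $2\le s<h$, the monotonicity
of the $\delta_i$ gives
$$
2(P_{s-1}+\delta_{s+1})\ge P_{s-2}+P_{s+2}\,.
$$
The right side is at least $2$ for $s=2$, where the curves have
$\epsilon=1$, and at least $3$ for $s\ge3$. Hence
$P_{s-1}+\delta_{s+1}\ge\epsilon$ for the remaining curves.

\smallskip

(d), (e) The function is quasihomogeneous, so $N=\fm/\fm\fj$, where
$\fj$ is its Jacobian ideal. Take $W=\cO/\fj$, of dimension $d$, and use
the inequalities for $\kappa=\la^\sim$. If a proper ideal
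$\fb\supset\fj$ has colength $s$ and is minimally generated by $g$
elements, then
$$
\dim(N/V\fb)=\dim(\fm/\fm\fb)=s-1+g\,.
$$
In particular $c=d+m-1$. For $A_d$, there is one such ideal for each
$s\le d$, and $g=m$. The inequalities
$\kappa_1+\cdots+\kappa_s\ge s-1+m$, and the condition that $\kappa$ has
at most $d$ parts, reduce to $\kappa_1\ge m$.

For $D_d$, the algebra $W$ is that of $I_{2,d-2}$, and there are two
further kinds of inequalities. The ideals $(x^2,y^{s-1})$ of $W$, with
$3\le s\le d-1$, have $g=m+1$ and give $\kappa_1+\cdots+\kappa_s\ge s+m$.
Given $\kappa_1\ge m$, these exclude only $\kappa=(m,1^{d-1})$. The
curves $(x+ty^{s-1})$, with $2\le s\le d-2$, give
$$
\kappa_1+\cdots+\kappa_{s-1}+\kappa_{s+1}\ge s-1+m\,.
$$
This fails only for $\kappa=(m,1^{s-2},\kappa_s)$. Since
$|\kappa|=d+m-1$, that means $s=2$ and $\kappa=(m,d-1)$.
\qed

For instance, for $\ell=0$, part (b) gives the partitions $42$, $33$,
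$321$, $222$, $2211$ for $I_{2,4}$, and the same list without $222$ for
$I_{3,3}$. This agrees with the tables in \cite{PW}.

Part (a) has a quantitative form. It is the lower bound suggested by
Rim\'anyi's conjecture on the expansion in Chern monomials
(cf. \cite{BS}), and is proved here independently of that conjecture.

\begin{proposition}
For $\ell\ge0$ and $e=\ell+1$, the polynomial $\cT^{A_d}-(S_e)^d$ has
nonnegative Schur coefficients. In other words, $\alpha_\la$ is at least
the Kostka number $K_{\la,(e^d)}$.
\end{proposition}
\proof
We may take $k=d$ and $\Sigma=\{0\}\subset\cJ(1,e)$. Fix $r\ge de$. Let
$M$ be the space of $(e+r)\times(1+r)$ matrices $g$ over
$\CC[x]/(x^d)$, written in blocks $g_{ij}$ with $g_{22}$ of size
$r\times r$. Define $\iota:M\to\cJ(1+r,e+r)$ by
$\iota(g)=g(x)\binom{x}{u}$. On the open set $M^\circ$ where $g_{22}$ is
invertible,
$$
\rho(\iota(g))=x\,(g_{11}-g_{12}g_{22}^{-1}g_{21})\,.
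$$
This map is a submersion, so $\iota|_{M^\circ}$ is transversal to
$\Sigma_r$. Let $X$ be the closure of
$\iota^{-1}(\Sigma_r)\cap M^\circ$.

To compute its class, consider the variety of chains of submodules
$$
\CC[[x]]^{1+r}=\Lambda_0\supset\Lambda_1\supset\ldots\supset\Lambda_d
$$
with one-dimensional quotients $L_i=\Lambda_{i-1}/\Lambda_i$. It is a
tower of the $d$ projective bundles of quotient lines of the bundles
$\Lambda_{i-1}/x\Lambda_{i-1}$, which have rank $1+r$. Their Chern
classes are trivial, by the exact sequences
$$
0\to L_i\to\Lambda_i/x\Lambda_i\to\Lambda_{i-1}/x\Lambda_{i-1}\to L_i\to0\,.
$$
The pairs consisting of a chain and a matrix with all rows in
$\Lambda_d/x^d\Lambda_0$ form a vector bundle over the tower. For
$g\in M^\circ$, the quotient of $\Lambda_0/x^d\Lambda_0$ by the rows is
cyclic, and it has length $d$ exactly when $\rho(\iota(g))=0$. So this
bundle maps birationally onto $X$. Hence $X$ is $GL_{e+r}$-invariant,
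and $[X]$ is the push forward of $\prod_ic_{e+r}(L_i\otimes R_{e+r})$.
Each step of the tower turns one factor into $c_e(R_{e+r})$. Thus
$$
[X]=c_e(R_{e+r})^d=\sum_\la K_{\la,(e^d)}\,S_\la[R_{e+r}]\,.
$$

By Lemma \ref{count}, a general map $L_{w,a}$ to $M$ meets
$X\cap M^\circ$ transversally in $K_{\la,(e^d)}$ points. The composition
$\iota\circ L_{w,a}$ is a map of the same kind, and it meets $\Sigma_r$
transversally at these points. The last assertion of Lemma \ref{count}
gives $\alpha_\la\ge K_{\la,(e^d)}$.
\qed

\end{document}
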